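\documentclass[conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Short Proofs of Channel Polarization and Its Speed on $q$-ary Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mori and Tanaka gave conditions under which a linear kernel over a finite field polarizes all $q$-ary channels, and bounded the speed of polarization of an arbitrary kernel in terms of its partial distances.
In this paper, we give short self-contained proofs of both results.
Polarization is reduced to a fact about three probability vectors, which follows from a one-line induction.
The same argument covers every polarizing linear kernel.
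The speed is then read off from a telescoping sum.
\end{abstract}

\section{Introduction}
Ar{\i}kan discovered that a recursion based on a binary $2\times2$ matrix turns copies of a channel into almost perfect and almost useless ones~\cite{arikan}.
The speed of this polarization was found in~\cite{at}, and larger binary matrices were treated in~\cite{ksu}.
In~\cite{sta}, the $2\times2$ construction was extended to prime alphabets.
Mori and Tanaka~\cite{mt} studied $q$-ary kernels of any size.
They proved polarization for linear kernels over prime fields, and over any finite field when a certain entry is primitive~\cite[Theorem~13, Corollary~14]{mt}.
They also bounded the speed for arbitrary, possibly non-linear, kernels~\cite[Theorem~19]{mt}.
In~\cite{mt2}, they characterized the polarizing linear kernels, using a reduction to symmetric channels and estimates of Bhattacharyya parameters.

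Other proofs are known for parts of these results.
For prime alphabets, {\c S}a{\c s}o{\u g}lu derived polarization from an entropy inequality~\cite{sas,sasbook}.
For Ar{\i}kan's $2\times2$ kernel over an Abelian group, Nasser combined the strict concavity of entropy with weak-$*$ compactness of a space of measures~\cite{nasser}.
For the speed, Tal replaced the bootstrapping of~\cite{at} by absorbing a constant factor into slightly perturbed exponents~\cite{tal}.

In this paper, we reprove the three results of~\cite{mt} quoted above, and with them the sufficiency of the condition in~\cite{mt2}.
The proof of polarization is closest to~\cite{nasser}, from which we take the use of strict concavity, and it relies on a version of the chain-rule reduction in~\cite{mt2}.
The new step is to compare \emph{three} independent posterior distributions.
This treats all fields and all kernel entries at once, without symmetrization, Bhattacharyya parameters, a quantitative entropy inequality, or a topology on channels.
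For the speed, we sum a linear recursion directly, so that neither bootstrapping nor perturbed exponents are needed.
We use only basic properties of entropy and textbook convergence theorems of probability.

\section{Preliminaries}
We write $u_i^j$ for $(u_i,\dotsc,u_j)$, which is empty if $j<i$.
Every discrete memoryless channel (DMC) below has an input alphabet $\mathcal{X}$ of finite size $q\ge2$ and an at most countable output alphabet.
Entropies are taken to base $q$.
Let $\Delta$ be the compact set of probability vectors on $\mathcal{X}$, and let $h(p)\in[0,1]$ be the entropy of $p\in\Delta$.

\begin{definition}
Let $Y$ be the output of a DMC $W$ whose input $X$ is uniform.
The symmetric capacity is $I(W):=I(X;Y)$.
The \emph{posterior} of $W$ is the random vector $\mathsf{p}:=P(X=\cdot\mid Y)\in\Delta$.
Thus $\mathbb{E}[h(\mathsf{p})]=1-I(W)$.
\end{definition}

\begin{definition}
For $x,x'\in\mathcal{X}$, put
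\begin{equation*}
Z_{x,x'}(W):=\sum_y\sqrt{W(y\mid x)W(y\mid x')}\in[0,1].
\end{equation*}
The average, the maximum and the minimum of these numbers over the pairs $x\ne x'$ are denoted by $Z(W)$, $Z_{\max}(W)$ and $Z_{\min}(W)$.
\end{definition}

One elementary observation serves in both proofs.

\begin{lemma}\label{lem:compact}
Let $\varphi,\psi\ge0$ be continuous functions on a compact space, with $\psi=0$ wherever $\varphi=0$.
For every $\epsilon>0$ there is a constant $C\ge0$ such that $\psi\le\epsilon+C\varphi$.
\end{lemma}
\begin{IEEEproof}
On the compact set $\{\psi\ge\epsilon\}$, the ratio $\psi/\varphi$ is continuous, and hence bounded by some $C$.
\end{IEEEproof}

\begin{lemma}\label{lem:IZ}
For any sequence of DMCs, $I(W_n)\to1$ implies $Z(W_n)\to0$, and $I(W_n)\to0$ implies $Z(W_n)\to1$.
\end{lemma}
\begin{IEEEproof}
One has $Z(W)=\mathbb{E}[z(\mathsf{p})]$, where
\begin{equation*}
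z(p):=\frac1{q-1}\sum_{x\ne x'}\sqrt{p(x)p(x')}\in[0,1].
\end{equation*}
The function $h$ equals $0$ only at point masses, where $z=0$, and equals $1$ only at the uniform vector, where $z=1$.
Apply Lemma~\ref{lem:compact} to $(\varphi,\psi)=(h,z)$ and to $(1-h,1-z)$, and take expectations.
\end{IEEEproof}

\section{Channel polarization on $q$-ary DMC induced by linear kernel}
A \emph{kernel} is a bijection $g:\mathcal{X}^\ell\to\mathcal{X}^\ell$, where $\ell\ge2$.

\begin{definition}
Let $U=U_0^{\ell-1}$ be uniform on $\mathcal{X}^\ell$.
Send $X=g(U)$ through $\ell$ independent copies of $W$, and call the output $Y$.
For $0\le i<\ell$, let $W^{(i)}$ be the DMC from $U_i$ to $(Y,U_0^{i-1})$.
With $B_1,B_2,\dotsc$ independent and uniform on $\{0,\dotsc,\ell-1\}$, put
\begin{equation*}
W_n:=W^{(B_1)\dotsm(B_n)},\qquad I_n:=I(W_n).
\end{equation*}
\end{definition}

The pairs $(X_t,Y_t)$ are independent and identically distributed, and the chain rule gives
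\begin{equation}\label{eq:chain}
\sum_{t=0}^{j}\bigl(1-I(W^{(t)})\bigr)=H(U_0^j\mid Y).
\end{equation}
For $j=\ell-1$ the right-hand side is $\ell(1-I(W))$.
So $I_n$ is a bounded martingale, as in~\cite{arikan}.
It converges almost surely and in mean to a limit $I_\infty$ with $\mathbb{E}[I_\infty]=I(W)$.

In the rest of this section, $\mathcal{X}=\mathbb{F}_q$ and $g(u)=uG$ for an invertible matrix $G$.
By Gaussian elimination, $G=VL\Pi$, where $V$ is upper triangular, $L$ is lower triangular with unit diagonal, and $\Pi$ is a permutation matrix.
Fix any such factorization, and let $\Gamma$ be the set of non-zero entries of $L^{-1}$ below the diagonal.

\begin{definition}
For $p,p'\in\Delta$ and $\gamma\in\mathbb{F}_q$, put
\begin{equation*}
F_\gamma(p,p'):=H(\xi+\gamma\xi')-H(\xi),
\end{equation*}
where $\xi\sim p$ and $\xi'\sim p'$ are independent.
Put also
\begin{align*}
\mathcal{K}(p)&:=\{d\in\mathbb{F}_q\mid p(x+d)=p(x)\text{ for all }x\},\\
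\mathcal{S}(p)&:=\{x-x'\mid p(x)>0,\ p(x')>0\}.
\end{align*}
\end{definition}

The set $\mathcal{K}(p)$ is an additive group contained in $\mathcal{S}(p)$, and $F_\gamma$ is continuous.
The law of $\xi+\gamma\xi'$ is a mixture of the translates of $p$ by $\gamma x$, with weights $p'(x)$.
Since entropy is strictly concave, $F_\gamma\ge0$, with equality only if all translates of positive weight coincide.
That is,
\begin{equation}\label{eq:equality}
F_\gamma(p,p')=0\quad\Longrightarrow\quad\gamma\,\mathcal{S}(p')\subseteq\mathcal{K}(p).
\end{equation}

The first lemma bounds $F_\gamma$ by the martingale increments.

\begin{lemma}\label{lem:chain}
Let $\mathsf{p},\mathsf{p}'$ be independent copies of the posterior of $W$.
For every $\gamma\in\Gamma$,
\begin{equation*}
\mathbb{E}[F_\gamma(\mathsf{p},\mathsf{p}')]\le\sum_{t=0}^{\ell-1}\bigl|I(W^{(t)})-I(W)\bigr|.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
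The first $j+1$ entries of $U$ and of $UV$ determine each other, and $\Pi$ only reorders the copies of $W$.
So replacing $G$ by $L$ does not change \eqref{eq:chain}, and we may assume $U=XL^{-1}$.
Let $\gamma$ be the $(i,j)$ entry of $L^{-1}$, where $i>j$, and let $\eta:=1-I(W)$.
Note that $U_j$ is a function of $X_j^{\ell-1}$.
Since conditioning does not increase entropy,
\begin{align*}
H(U_0^j\mid Y)&=H(U_j\mid Y)+H(U_0^{j-1}\mid U_j,Y)\\
&\ge H(U_j\mid (X_t)_{t\ne i,j},Y)+H(U_0^{j-1}\mid X_j^{\ell-1},Y)\\
&=H(X_j+\gamma X_i\mid Y_i,Y_j)+H(X_0^{j-1}\mid Y_0^{j-1})\\
&=\mathbb{E}[F_\gamma(\mathsf{p},\mathsf{p}')]+(j+1)\eta.
\end{align*}
In the third line we used that $U_0^{j-1}$ and $X_0^{j-1}$ determine each other once $X_j^{\ell-1}$ is known.
By \eqref{eq:chain}, the expectation is thus at most $\sum_{t\le j}(I(W)-I(W^{(t)}))$.
\end{IEEEproof}

The second lemma is the only place where the hypothesis on the kernel enters.

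\begin{lemma}\label{lem:three}
Assume that $L$ is not the identity and that no proper subfield of $\mathbb{F}_q$ contains all its entries.
Let $p_1,p_2,p_3\in\Delta$ satisfy $F_\gamma(p_a,p_b)=0$ for all $\gamma\in\Gamma$ and all $a\ne b$.
Then $p_1$ is uniform or $p_2$ is a point mass.
\end{lemma}
\begin{IEEEproof}
We claim that $s\,\mathcal{S}(p_b)\subseteq\mathcal{K}(p_a)$ for all $a\ne b$ and every product $s$ of one or more elements of $\Gamma$.
For one factor this is \eqref{eq:equality}.
To append a factor $\gamma$, pass through the third index $c\notin\{a,b\}$:
\begin{equation*}
\gamma s\,\mathcal{S}(p_b)\subseteq\gamma\,\mathcal{K}(p_c)\subseteq\gamma\,\mathcal{S}(p_c)\subseteq\mathcal{K}(p_a).
\end{equation*}
Since $\Gamma\ne\emptyset$, the sums of such products form a non-zero subring of $\mathbb{F}_q$, hence a subfield.
It contains the entries of $L^{-1}$, hence those of $L$, so it is $\mathbb{F}_q$.
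As $\mathcal{K}(p_1)$ is closed under addition, $\mathbb{F}_q\,d\subseteq\mathcal{K}(p_1)$ for each $d\in\mathcal{S}(p_2)$.
Therefore $\mathcal{K}(p_1)=\mathbb{F}_q$ or $\mathcal{S}(p_2)=\{0\}$.
\end{IEEEproof}

Two vectors would not be enough.
In $\mathbb{F}_9$ with $\gamma^2=-1$, the uniform distributions on $\mathbb{F}_3$ and on $\gamma\mathbb{F}_3$ make $F_\gamma$ vanish in both orders.

\begin{theorem}\label{thm:polar}
Assume that $L$ is not the identity and that no proper subfield of $\mathbb{F}_q$ contains all its entries.
Then $P(I_\infty\in\{0,1\})=1$ for every DMC $W$.
\end{theorem}
\begin{IEEEproof}
Fix $\epsilon>0$.
By Lemma~\ref{lem:three}, we may apply Lemma~\ref{lem:compact} on $\Delta^3$ to obtain a constant $C$ with
\begin{equation*}
(1-h(p_1))\,h(p_2)\le\epsilon+C\sum_{\gamma\in\Gamma}\sum_{a\ne b}F_\gamma(p_a,p_b).
\end{equation*}
Substitute three independent copies of the posterior of a channel, and take expectations.
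By Lemma~\ref{lem:chain}, every DMC $W$ satisfies
\begin{equation*}
I(W)(1-I(W))\le\epsilon+6qC\sum_{t=0}^{\ell-1}\bigl|I(W^{(t)})-I(W)\bigr|.
\end{equation*}
Applying this to $W_n$ and averaging gives
\begin{equation*}
\mathbb{E}[I_n(1-I_n)]\le\epsilon+6q\ell C\,\mathbb{E}|I_{n+1}-I_n|.
\end{equation*}
Letting $n\to\infty$ and then $\epsilon\to0$ yields $\mathbb{E}[I_\infty(1-I_\infty)]=0$.
\end{IEEEproof}

The hypothesis is the condition shown in~\cite{mt2} to be necessary and sufficient.
In~\cite{mt}, the matrix $G$ is normalized to be lower triangular with $G_{kk}=1$, where row $k$ is the last one with more than one non-zero entry.
Theorem~13 and Corollary~14 of that paper are the two cases below.

\begin{corollary}
Let $G$ be non-diagonal and normalized in this way.
If $q$ is prime, or if $G_{kj}$ is primitive for some $j<k$, then $P(I_\infty\in\{0,1\})=1$.
\end{corollary}
\begin{IEEEproof}
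Take for $V$ the diagonal part of $G$.
Then $L=V^{-1}G$ has the same $k$th row as $G$.
A prime field has no proper subfield, and a primitive element lies in none.
\end{IEEEproof}

\section{Speed of polarization}
From now on, the alphabet $\mathcal{X}$ and the kernel $g$ are arbitrary.

\begin{definition}
For $x\ne x'$, the partial distance $D^{(i)}_{x,x'}\ge1$ is the least Hamming distance between $g(u,x,v)$ and $g(u,x',w)$ over $u\in\mathcal{X}^i$ and $v,w\in\mathcal{X}^{\ell-1-i}$.
Its minimum and maximum over $x\ne x'$ are $D^{(i)}_{\min}$ and $D^{(i)}_{\max}$.
Put
\begin{equation*}
E_{\min}:=\frac1\ell\sum_i\log_\ell D^{(i)}_{\min},\quad
E_{\max}:=\frac1\ell\sum_i\log_\ell D^{(i)}_{\max}.
\end{equation*}
\end{definition}

We need a crude form of the one-step bounds of~\cite{ksu,mt}.
Its short proof is in the appendix.

\begin{lemma}\label{lem:ZD}
For $0\le i<\ell$ and $x\ne x'$,
\begin{equation*}
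\frac{Z_{\min}(W)^{D^{(i)}_{\max}}}{q^{\ell-1}}\le Z_{x,x'}(W^{(i)})\le q^{\ell-1}Z_{\max}(W)^{D^{(i)}_{\min}}.
\end{equation*}
\end{lemma}

The following is~\cite[Theorem~19]{mt}.
As is customary, the exponent $\beta$ is non-negative.

\begin{theorem}\label{thm:speed}
If $P(I_\infty\in\{0,1\})=1$ and $\beta<E_{\min}$, then
\begin{equation*}
\lim_{n\to\infty}P\bigl(Z(W_n)<2^{-\ell^{\beta n}}\bigr)=I(W).
\end{equation*}
If $Z_{\min}(W)>0$ and $\beta>E_{\max}$, then the limit is $0$.
\end{theorem}
\begin{IEEEproof}
Put $a_n:=-\log_2Z_{\max}(W_n)$ and $b_n:=-\log_2Z_{\min}(W_n)$, with values in $[0,\infty]$, so that $a_n\le-\log_2Z(W_n)\le b_n$.
Put also
\begin{equation*}
M_n:=\prod_{t=1}^nD^{(B_t)}_{\min},\qquad N_n:=\prod_{t=1}^nD^{(B_t)}_{\max}.
\end{equation*}
By the strong law of large numbers, $M_n=\ell^{(E_{\min}+o(1))n}$ and $N_n=\ell^{(E_{\max}+o(1))n}$ almost surely.
With $c:=(\ell-1)\log_2q$, Lemma~\ref{lem:ZD} gives
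\begin{equation}\label{eq:rec}
\frac{a_n}{M_n}\ge\frac{a_{n-1}}{M_{n-1}}-\frac{c}{M_n},\qquad
\frac{b_n}{N_n}\le\frac{b_{n-1}}{N_{n-1}}+\frac{c}{N_n}.
\end{equation}

Summing the second inequality gives $b_n\le(b_0+cn)N_n$.
If $b_0<\infty$ and $\beta>E_{\max}$, then almost surely $b_n<\ell^{\beta n}$ for all large $n$.
This proves the second assertion.

Summing the first inequality gives, for all $n\ge m$,
\begin{equation}\label{eq:tele}
\frac{a_n}{M_n}\ge\frac{a_m-cR_m}{M_m},\qquad R_m:=\sum_{t>m}\frac{M_m}{M_t}.
\end{equation}
Let $0\le\beta<E_{\min}$.
Then $\theta:=\mathbb{E}[1/M_1]<1$, and $\mathbb{E}[R_m]=\theta/(1-\theta)$ for every $m$.
By Fatou's lemma, $\liminf_mR_m<\infty$ almost surely.
On the event $\{I_\infty=1\}$ we have $a_m\to\infty$, by Lemma~\ref{lem:IZ} and $Z_{\max}\le q^2Z$.
Hence $a_m>cR_m$ for some $m$.
By \eqref{eq:tele}, $a_n/M_n$ is then bounded away from $0$ for $n\ge m$, so $a_n>\ell^{\beta n}$ for all large $n$.
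On the event $\{I_\infty=0\}$, Lemma~\ref{lem:IZ} gives $Z(W_n)>1/2\ge2^{-\ell^{\beta n}}$ for all large $n$.
Thus the indicator of $\{Z(W_n)<2^{-\ell^{\beta n}}\}$ converges almost surely to $I_\infty$, whose mean is $I(W)$.
\end{IEEEproof}

Passing to logarithms goes back to~\cite{at}, and series such as $R_m$ are standard in the study of random affine recursions~\cite{vervaat}.
The summation loses only a constant factor, whereas perturbing the exponents as in~\cite{tal} loses a factor $\ell^{o(n)}$.
Indeed, for a linear kernel over a field one has $M_n=N_n$, and \eqref{eq:rec} also gives $b_n\le(b_0+cR_0)M_n$.
If $E_{\min}>0$ and $Z_{\min}(W)>0$, it follows that
\begin{equation*}
-\log_2Z(W_n)=\Theta(M_n)
\end{equation*}
almost surely on $\{I_\infty=1\}$, with random constants.
Related refinements in distribution are given in~\cite{hmtu}.

\begin{example}
The Reed-Solomon kernel of~\cite{mt} has size $\ell=q$, partial distances $1,\dotsc,q$, and last row $(1,\dotsc,1,\gamma)$ with $\gamma\ne0$.
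The last row of $L$ is a permuted multiple of this row, so it has two non-zero entries with ratio $\gamma$.
Whenever $\gamma$ lies in no proper subfield, Theorems~\ref{thm:polar} and~\ref{thm:speed} give polarization with exponent $(1/q)\log_q(q!)$.
\end{example}

\section{Conclusion}
Polarization by linear kernels over finite fields has been derived from the chain rule and a property of three probability vectors, and its speed for arbitrary kernels from a telescoping sum.
The intermediate results of~\cite{mt} on orbit averages of Bhattacharyya parameters are bypassed, and we have not reproved them.
The constant in Lemma~\ref{lem:compact} is not explicit, so the argument does not give finite-length estimates such as those of~\cite{bgnrs}.

\appendix
\begin{IEEEproof}[Proof of Lemma~\ref{lem:ZD}]
Write $W^\ell(y\mid s):=\prod_jW(y_j\mid s_j)$.
For a triple $(u,v,w)$ as in the definition of $D^{(i)}_{x,x'}$, put $s:=g(u,x,v)$ and $s':=g(u,x',w)$.
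By the definition of $W^{(i)}$,
\begin{equation*}
Z_{x,x'}(W^{(i)})=\frac1{q^{\ell-1}}\sum_{u,y}\Bigl(\sum_{v,w}W^\ell(y\mid s)W^\ell(y\mid s')\Bigr)^{1/2}.
\end{equation*}
For a single triple,
\begin{equation*}
\sum_y\sqrt{W^\ell(y\mid s)W^\ell(y\mid s')}=\prod_jZ_{s_j,s'_j}(W)
\end{equation*}
lies between $Z_{\min}(W)^{d}$ and $Z_{\max}(W)^{d}$, where $d$ is the Hamming distance between $s$ and $s'$.
For the lower bound, keep just one triple with $d=D^{(i)}_{x,x'}\le D^{(i)}_{\max}$.
For the upper bound, estimate the square root of the sum by the sum of the square roots.
There are at most $q^{2(\ell-1)}$ triples, and each has $d\ge D^{(i)}_{\min}$.
\end{IEEEproof}

\begin{thebibliography}{13}

\bibitem{arikan}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, pp. 3051--3073, 2009.

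\bibitem{at}
E.~Ar{\i}kan and E.~Telatar, ``On the rate of channel polarization,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009, pp. 1493--1495.

\bibitem{ksu}
S.~B. Korada, E.~{\c S}a{\c s}o{\u g}lu, and R.~Urbanke, ``Polar codes: Characterization of exponent, bounds, and constructions,'' arXiv:0901.0536, 2009.

\bibitem{sta}
E.~{\c S}a{\c s}o{\u g}lu, E.~Telatar, and E.~Ar{\i}kan, ``Polarization for arbitrary discrete memoryless channels,'' arXiv:0908.0302, 2009.

\bibitem{mt}
R.~Mori and T.~Tanaka, ``Channel polarization on $q$-ary discrete memoryless channels by arbitrary kernels,'' arXiv:1001.2662, 2010.

\bibitem{mt2}
R.~Mori and T.~Tanaka, ``Source and channel polarization over finite fields and Reed-Solomon matrices,'' arXiv:1211.5264v2, 2014.

\bibitem{sas}
E.~{\c S}a{\c s}o{\u g}lu, ``An entropy inequality for $q$-ary random variables and its application to channel polarization,'' arXiv:1006.2006, 2010.

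\bibitem{sasbook}
E.~{\c S}a{\c s}o{\u g}lu, ``Polarization and polar codes,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~8, no.~4, pp. 259--381, 2012.

\bibitem{nasser}
R.~Nasser, ``On the convergence of the polarization process in the noisiness/weak-$*$ topology,'' arXiv:1810.10821, 2018.

\bibitem{tal}
I.~Tal, ``A simple proof of fast polarization,'' arXiv:1704.07179, 2017.

\bibitem{vervaat}
W.~Vervaat, ``On a stochastic difference equation and a representation of non-negative infinitely divisible random variables,'' \emph{Adv. Appl. Probab.}, vol.~11, no.~4, pp. 750--783, 1979.

\bibitem{hmtu}
S.~H. Hassani, R.~Mori, T.~Tanaka, and R.~Urbanke, ``Rate-dependent analysis of the asymptotic behavior of channel polarization,'' arXiv:1110.0194, 2011.

\bibitem{bgnrs}
J.~B{\l}asiok, V.~Guruswami, P.~Nakkiran, A.~Rudra, and M.~Sudan, ``General strong polarization,'' arXiv:1802.02718, 2018.

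\end{thebibliography}

\end{document}
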